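\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Cv}{\mathsf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\ab}{\overline{a}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{hyp}[theo]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Averaging for singular SPDEs]{Orders of convergence and failure of the averaging principle for singular SPDE{\tiny s} in dimension three}
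\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Singular Stochastic Partial Differential Equations, Averaging Principle, $\Phi^4_3$ model, renormalization, orders of convergence}


\begin{abstract}
We study the averaging principle for a cubic stochastic reaction-diffusion equation on the three-dimensional torus, whose coefficients depend on an independent, mixing, fast field. The slow equation is forced by a Wiener process with covariance $(1-\Delta)^{-s}$, $0\le s\le\frac12$. Its solution is thus a distribution, and $s=0$ corresponds to the dynamical $\Phi^4_3$ model.

For $s>0$, the averaging principle holds in probability with every order below $\min(\frac12,2s)$. If the cubic coefficient fluctuates, the order is exactly $2s$ for $0<s<\frac14$, and for space-time white noise the principle fails: the slow component converges to a deterministic constant.

An explicit deterministic correction of the drift, which diverges logarithmically for white noise, restores every order below $\frac12$ in the sense of distributions. In the uniform norm, the optimal order for white noise is then $\frac14$.
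\end{abstract}

\maketitle

\section{Introduction}

When a slowly evolving system interacts with a rapidly fluctuating environment, one expects that only the mean effect of the environment is seen on the slow time scale. The averaging principle is the rigorous form of this law of large numbers. For Stochastic Differential Equations it goes back to Khasminskii~\cite{Khasminskii}, and the pathwise error is of size $\epsilon^{1/2}$, where $\epsilon$ is the ratio of the time scales, see for instance~\cite{PavliotisStuart}.

For Stochastic Partial Differential Equations (SPDEs), a new parameter enters the problem, namely the spatial roughness of the noise in the slow equation. We ask how rough this noise may be before the order $\frac12$, and then the principle itself, are lost. The equation considered is formally
\begin{equation}\label{eq:formal}
dX^\epsilon=(\Delta-1)X^\epsilon\,dt+f\bigl(X^\epsilon,Y^\epsilon\bigr)dt+dW^Q,\qquad f(u,y)=\sum_{j=0}^3a_j(y)u^j,
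\end{equation}
on the torus $\T^3$, with $Q=(1-\Delta)^{-s}$. The fast component is $Y^\epsilon(t,x)=Y(t/\epsilon,x)$, where $Y$ is stationary, mixing, H\"older continuous, and independent of $W^Q$.

The averaging principle for stochastic reaction-diffusion systems was established in~\cite{Cerrai,CerraiFreidlin}, and orders of convergence were obtained in~\cite{B2012} for a slow equation without noise. Our starting point is the article~\cite{B2020} of Br\'ehier, which deals with equations of the form~\eqref{eq:formal} with globally Lipschitz $f$, in dimension $d\le3$, also for an independent fast process. There, the regularity of the slow component is measured by a parameter $\alpha_{\max}>0$. The classical orders are obtained when $\alpha_{\max}$ is large enough. Otherwise the orders obtained tend to zero with $\alpha_{\max}$, and it is asked whether this loss is real. The order $\frac12$ was later proved for coupled systems in~\cite{RXY,GSX,deFeo}. In all these works the slow component is a function, which excludes space-time white noise in dimension $d\ge2$.

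For~\eqref{eq:formal} one has $\alpha_{\max}=\frac s2-\frac14$. We treat the range $0\le s\le\frac12$, where $\alpha_{\max}\le0$ and the equation must be renormalized. With constant coefficients and $s=0$, it is the dynamical $\Phi^4_3$ model, constructed in~\cite{Hairer,CatellierChouk,Kupiainen} and shown to be globally well-posed in~\cite{MourratWeber}. Three regimes are found when $a_3(Y)$ is not constant.
\begin{itemize}
\item If $s\ge\frac14$, the averaging principle holds with every order below $\frac12$.
\item If $0<s<\frac14$, it holds with order exactly $2s$.
\item If $s=0$, it is false, and $X^\epsilon$ converges to a deterministic constant.
\end{itemize}
So the roughness of the noise does limit the order, but for cubic equations this happens only when $\alpha_{\max}<-\frac18$. The H\"older exponent of the fast field plays no role. We also identify the obstruction. It is an explicit affine drift, and once it is compensated, the error has every order below $\frac12$ as a distribution, for all $s\in[0,\frac12]$. For white noise, the optimal order in the uniform norm is then $\frac14$. See Theorems~\ref{th:coloured},~\ref{th:white} and~\ref{th:corrected}.

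The closest earlier results concern the periodic homogenization of singular SPDEs, see~\cite{ChenXu,HairerSingh1} and especially~\cite{HairerSingh2}. In the latter work, Hairer and Singh treat a $\Phi^4_3$ equation with space-time periodic coefficients, including an oscillating diffusion matrix, and show convergence after a renormalization which depends on the scale of the oscillations. Counterterms of this kind are thus not new. To our knowledge, the treatment of general mixing fast fields, the sharp orders, and the limit of the uncorrected equation are new.

The Poisson equation used in~\cite{B2020} is not employed here. We use the renormalization group approach of Kupiainen~\cite{Kupiainen} and Duch~\cite{Duch}, with an expansion to third order in the nonlinearity. The terms of this expansion are estimated by power counting, in the manner of~\cite{Weinberg,HairerQuastel}. The main step is to combine power counting with mixing: mixing forces some vertices of a diagram to have almost equal times, although they may be far apart in space, and we compute the cost of such constraints. Apart from Wick's formula, Gaussian hypercontractivity~\cite{Janson} and standard properties of the heat equation, the proofs are self-contained.

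Some questions are not settled. As in~\cite{B2020}, the fast component does not depend on the slow one. In addition, the errors are estimated in probability. We obtain neither mean-square rates nor the weak order.

Sections~\ref{sec:setting} and~\ref{sec:averaging} introduce the assumptions, the averaged equation and the correction. The main results are stated in Section~\ref{sec:main}. Sections~\ref{sec:det} and~\ref{sec:sto} contain the deterministic and the probabilistic estimates, from which the theorems are deduced in Sections~\ref{sec:proof_corrected},~\ref{sec:proof_coloured} and~\ref{sec:proof_white}.

\section{Setting}\label{sec:setting}

A parameter $s\in[0,\frac12]$, a time $T\in(0,\infty)$ and a smooth function $x_0$ on $\T^3=(\R/2\pi\mathbb{Z})^3$ are fixed throughout, and $\epsilon\in(0,1]$.

\subsection{Notation}

Points of $\R\times\T^3$ are written $z=(t,x)$. Balls refer to the distance $\|z\|=|t|^{1/2}+|x|$, so that a small ball of radius $\mu$ has volume of order $\mu^5$. We set $\|z\|_\delta=\|z\|+\delta$ and $\nabla_h\varphi(z)=\varphi(z+h)-\varphi(z)$. The pairing $\langle\cdot,\cdot\rangle$ and the convolution $*$ are in space and time. The scales $\mu,\nu,\delta$ belong to $\D=\{2^{-k}:k\ge3\}$, and the constants implied by $\lesssim$ depend neither on them nor on $\epsilon$. Let
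\[
\|\varphi\|_{C_\mu,t}=\max_{i+|k|\le6}\ \mu^{2i+|k|}\sup_{(-\infty,t]\times\T^3}|\partial_t^i\partial_x^k\varphi|.
\]
Let $\mathcal B_{\mu,t}$ be the set of smooth functions $\psi$, supported both in a ball of radius $\mu$ and in $(-\infty,t]\times\T^3$, such that $\|\psi\|_{C_\mu,t}\le\mu^{-5}$. Errors are extended by zero to negative times. They are measured in the uniform norm $\|\cdot\|_\infty$ on $(-\infty,T]\times\T^3$, and in the parabolic H\"older norms
\[
\|u\|_{-\alpha}=\sup_{\mu\in\D}\ \sup_{\psi\in\mathcal B_{\mu,T}}\mu^\alpha|\langle u,\psi\rangle|,\qquad\alpha>0.
\]

\subsection{The linear equation}

Let $A=\Delta-1$, and let $G$ be the kernel of $(\partial_t-A)^{-1}$. It vanishes for $t<0$, is smooth away from the origin, and satisfies
\begin{equation}\label{eq:G}
0\le G(z)\lesssim |t|^{1/2}e^{-|t|/2}\|z\|^{-4},\qquad|\partial_t^i\partial_x^kG(z)|\lesssim\|z\|^{-3-2i-|k|}.
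\end{equation}

Let $W^Q$ be a two-sided Wiener process with covariance $Q=(-A)^{-s}$, and let $Z$ be the stationary solution of $dZ=AZ\,dt+dW^Q$. Fix a smooth, radial, compactly supported function $\varrho$, equal to $1$ near the origin. Define $W^Q_\delta$ and $Z_\delta$ by applying the Fourier multiplier $\varrho(\delta k)$. With $\lambda_k=1+|k|^2$,
\[
\Cv_{\delta_1,\delta_2}(z):=\E[Z_{\delta_1}(z)Z_{\delta_2}(0)]=\frac1{(2\pi)^3}\sum_{k\in\mathbb Z^3}\varrho(\delta_1k)\varrho(\delta_2k)\frac{e^{-\lambda_k|t|}}{2\lambda_k^{1+s}}e^{ik\cdot x}.
\]
We write $\Cv_\delta=\Cv_{\delta,\delta}$ and $\Cv=\Cv_0$.

In a smooth dyadic decomposition, the block of frequencies of order $N$ is bounded by a multiple of $N^{1-2s}(1+N\|z\|)^{-10}$. Each space derivative costs a factor $N$, and one time derivative costs $N^2$. An increment $\nabla_h$ therefore costs $N\|h\|$, and two increments cost $N^2\|h\|\|h'\|$. (For two time increments $\tau,\tau'$, use $\min(|\tau|,|\tau'|)\le|\tau\tau'|^{1/2}$.) Summing over $N\lesssim\delta^{-1}$ gives, for $\delta_1,\delta_2\in\{\delta,\delta/2\}$,
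\begin{gather}
|\Cv_{\delta_1,\delta_2}(z)|\lesssim\|z\|_\delta^{-1},\qquad|\Cv_{\delta_1,\delta_2}(z)-\Cv_\delta(z)|\lesssim\delta\|z\|_\delta^{-2},\label{eq:C}\\
|\nabla_h\Cv_\delta(z)|\lesssim\|h\|\sum_{z'}\|z'\|_\delta^{-2},\qquad|\nabla_h\nabla_{h'}\Cv_\delta(z)|\lesssim\|h\|\|h'\|\sum_{z'}\|z'\|_\delta^{-3},\label{eq:Cincr}
\end{gather}
where $z'$ runs over the two or four points at which $\Cv_\delta$ is evaluated. In the same way,
\begin{equation}\label{eq:C2}
|\Cv^2-\Cv_\delta^2|(z)\lesssim\|z\|^{-2}\min\bigl(1,\delta/\|z\|\bigr),\qquad|\Cv^2-\Cv_\delta^2|(z)\lesssim\delta^s\|z\|^{s-2}.
\end{equation}

\subsection{Assumptions on the fast process}

\begin{hyp}\label{ass:Y}
The random field $Y$ on $\R\times\T^3$ is independent of $W^Q$, and its law is invariant under translations of space and time. The fields $a_j(Y)$ are continuous and have moments of all orders. There exists $\gamma>0$ such that, for all $p<\infty$,
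\begin{equation}\label{eq:holder}
\|a_j(Y(z))-a_j(Y(0))\|_{L^p(\Omega)}\le C_p\|z\|^\gamma.
\end{equation}
Finally, let $P$ and $P'$ be products of at most $n$ variables of the form $a_j(Y(z))$, and suppose that all the times in $P'$ exceed all the times in $P$ by at least $\tau\ge0$. Then, for all $p<\infty$,
\begin{equation}\label{eq:mixing}
|{\rm Cov}(P,P')|\le C_{n,p}(1+\tau)^{-p}.
\end{equation}
\end{hyp}

This assumption is always in force. Decreasing $\gamma$, we suppose that $\gamma\le\frac12$, and that $\gamma\le s$ if $s>0$. We set $a_j^\epsilon(z)=a_j(Y(t/\epsilon,x))$.

For example, let the $a_j$ be $\mathcal C^1$ with polynomially bounded derivatives, and let $Y$ be the stationary solution of
\[
dY=AY\,dt+g(Y)\,dt+dw^q,\qquad q=(-A)^{-s'},\quad s'>\tfrac12,
\]
where $w^q$ is independent of $W^Q$, $g$ is Lipschitz continuous and $\sup g'<1$. By the maximum principle, two solutions driven by the same noise approach each other exponentially fast in the uniform norm, which gives~\eqref{eq:mixing}.

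\subsection{The renormalized slow equation}

Let $c_\delta=\Cv_\delta(0)$, and consider the Hermite polynomials $H_0=1$, $H_1=u$, $H_2=u^2-c_\delta$ and $H_3=u^3-3c_\delta u$. Let
\[
c'_\delta=\int G\,\Cv_\delta^2\quad\text{if }s=0,\qquad c'_\delta=0\quad\text{if }s>0.
\]
The regularized form of~\eqref{eq:formal} is
\begin{equation}\label{eq:SPDE}
dX=\Bigl[AX+\sum_{j=0}^3a_j^\epsilon H_j(X)-c'_\delta\,a_3^\epsilon\bigl(18a_3^\epsilon X+6a_2^\epsilon\bigr)\Bigr]dt+dW^Q_\delta,\qquad X(0)=Z_\delta(0)+x_0.
\end{equation}
For $s>0$ this is Wick renormalization, as in~\cite{DaPratoDebussche}. For $s=0$ it is the usual renormalization of $\Phi^4_3$, evaluated at the local values of the coefficients. The constants $c_\delta$ and $c'_\delta$ do not depend on $\epsilon$.

\begin{defi}\label{defi:sol}
Let $X^\epsilon_\delta$ be the maximal solution of~\eqref{eq:SPDE}. We say that $X^\epsilon$ exists, for a given realization, if $X_\delta^\epsilon$ is defined on $[0,T]$ for all small $\delta\in\D$, and $X^\epsilon_\delta-Z_\delta$ converges uniformly on $[0,T]\times\T^3$ as $\delta\to0$. We then set $X^\epsilon=Z+\lim_{\delta\to0}(X_\delta^\epsilon-Z_\delta)$.
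\end{defi}

The same convention applies to the two equations of the next section.

\section{The averaging principle}\label{sec:averaging}

\begin{defi}
Let $\ab_j=\E[a_j(Y(0))]$. The averaged equation is~\eqref{eq:SPDE} with each $a_j^\epsilon$ replaced by $\ab_j$. Its solution is denoted by $\Xb_\delta$, and the limit as $\delta\to0$ by $\Xb$.
\end{defi}

At second order in the nonlinearity, the drift contains the term
\[
18\int(G\Cv_\delta^2)(z-z')\,a_3^\epsilon(z)a_3^\epsilon(z')X(z')\,dz'.
\]
The mean of $a_3^\epsilon(z)a_3^\epsilon(z')$ is close to $\ab_3^2$ only if $|t-t'|\gg\epsilon$, and the kernel $G\Cv^2$ gives more weight to short times when the noise gets rougher. To measure this effect, define for $j\in\{2,3\}$
\[
\Upsilon_j(z)={\rm Cov}\bigl(a_3(Y(z)),a_j(Y(0))\bigr),\qquad\Upsilon_j^\epsilon(z)=\Upsilon_j(t/\epsilon,x),\qquad I^\epsilon_{j,\delta}=c'_\delta\Upsilon_j(0)-\int G\,\Cv_\delta^2\,\Upsilon_j^\epsilon.
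\]
Note that $\Upsilon_3(0)$ is the variance of the cubic coefficient.

\begin{propo}\label{propo:I}
The limit $I_j^\epsilon=\lim_{\delta\to0}I^\epsilon_{j,\delta}$ exists, and $|I^\epsilon_{j,\delta}-I^\epsilon_j|\lesssim(\delta/\sqrt\epsilon)^\gamma$. If $s=0$, then
\[
I_j^\epsilon=\Bigl(\frac{\Upsilon_j(0)}{384\pi^2}+o(1)\Bigr)\log\frac1\epsilon\qquad\text{as }\epsilon\to0.
\]
If $s>0$, then $|I_j^\epsilon|\lesssim\epsilon^{\min(1/2,2s)}$. If $0<s<\frac14$ and $\Upsilon_3(0)>0$, then $\epsilon^{-2s}I_3^\epsilon$ has a negative limit.
\end{propo}

\begin{proof}
Let $k_\delta=\int G\Cv_\delta^2-c'_\delta$. It vanishes if $s=0$, and by~\eqref{eq:C2} it has in all cases a limit $k_0$, with
\begin{equation}\label{eq:k}
|k_\delta-k_0|\lesssim\delta^\gamma.
\end{equation}
One has $I^\epsilon_{j,\delta}=\int G\Cv_\delta^2(\Upsilon_j(0)-\Upsilon_j^\epsilon)-k_\delta\Upsilon_j(0)$ and $|\Upsilon_j(0)-\Upsilon^\epsilon_j(z)|\lesssim(\|z\|/\sqrt\epsilon)^\gamma$. The first claim thus follows from~\eqref{eq:G} and~\eqref{eq:C2}.

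Let $s=0$. The region $t\le\epsilon$ contributes $O(1)$ to $\int G\Cv^2(\Upsilon_j(0)-\Upsilon_j^\epsilon)$ by H\"older continuity, and the term $\Upsilon_j^\epsilon$ contributes $O(1)$ on $t\ge\epsilon$ by~\eqref{eq:mixing}. Moreover $\Cv(t,x)=\frac12\int_{|t|}^\infty G(u,x)\,du$. Integrating a product of three Gaussian kernels gives, as $t\to0$,
\[
t\int_{\T^3}(G\Cv^2)(t,x)\,dx\longrightarrow\frac1{4(4\pi)^3}\int_1^\infty\!\!\int_1^\infty\frac{du\,du'}{(u+u'+uu')^{3/2}}=\frac1{4(4\pi)^3}\cdot\frac{2\pi}3=\frac1{384\pi^2}.
\]

Let $s>0$. Then $I_j^\epsilon=-\int G\Cv^2\Upsilon_j^\epsilon$ and $\Cv^2\lesssim |t|^{\min(1/2,2s)-1}$, which gives the upper bound. If $s<\frac14$, the Riemann sums $t^{1/2-s}\Cv(t,\sqrt tx)$ converge boundedly to a nonzero continuous function of $x$. By dominated convergence, $\epsilon^{-2s}I_3^\epsilon$ tends to a negative multiple of $\int_\R|t|^{2s-1}\Upsilon_3(t,0)\,dt$. This integral is positive, because $|t|^{2s-1}$ has a positive Fourier transform and $\Upsilon_3(\cdot,0)$ is a nonzero, rapidly decaying covariance function.
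\end{proof}

\begin{defi}
Let $m_\epsilon=18I_3^\epsilon$ and $b_\epsilon=6I_2^\epsilon$. The corrected equation is~\eqref{eq:SPDE} with the additional drift $m_\epsilon X+b_\epsilon$. Its solution is denoted by $\Xt^\epsilon_\delta$, and the limit as $\delta\to0$ by $\Xt^\epsilon$.
\end{defi}

\section{Statements of the main results}\label{sec:main}

All limits below are taken as $\epsilon\to0$. An error is set equal to $+\infty$ when one of the processes does not exist. A family $(\xi_\epsilon)$ is said to be bounded in probability if $\lim_{K\to\infty}\limsup_{\epsilon\to0}\PP(|\xi_\epsilon|>K)=0$.

\subsection{The case of correlated noise}

\begin{theo}\label{th:coloured}
Let $0<s\le\frac12$, $\ab_3<0$ and $\alpha>\frac12$. Then $X^\epsilon$ and $\Xb$ exist with probability tending to one, and for every $\beta<\min(\frac12,2s)$,
\[
\epsilon^{-\beta}\|X^\epsilon-\Xb\|_{-\alpha}\longrightarrow0\quad\text{in probability}.
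\]
If $s<\frac14$ and $\Upsilon_3(0)>0$, then $\epsilon^{-2s}\|X^\epsilon-\Xb\|_{-\alpha}$ and its inverse are both bounded in probability.
\end{theo}

\subsection{The case of space-time white noise}

The order $2s$ vanishes at $s=0$, and the principle is indeed lost there.

\begin{theo}\label{th:white}
Let $s=0$ and $\Upsilon_3(0)>0$. Then $X^\epsilon$ exists with probability tending to one, and for every smooth $\psi$ with compact support in $(0,T)\times\T^3$,
\[
\langle X^\epsilon-x_\star,\psi\rangle\longrightarrow0\quad\text{in probability},\qquad\text{where }x_\star=-\frac{\Upsilon_2(0)}{3\Upsilon_3(0)}.
\]
\end{theo}

The limit is not $\Xb$, since $\Xb-Z$ is continuous and $Z$ is not a function. A finite change of $c_\delta$ or $c'_\delta$ only modifies $a_0$ and $a_1$, hence does not affect the conclusion. No sign condition is imposed on $\ab_3$: even if the averaged nonlinearity is focusing, the fluctuations of $a_3$ prevent blow-up on $[0,T]$ with high probability.

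\subsection{The corrected equation}

The last result shows that the drift $m_\epsilon X+b_\epsilon$ accounts for both phenomena.

\begin{theo}\label{th:corrected}
Let $0\le s\le\frac12$, $\ab_3<0$ and $\alpha>\frac12$. Then $\Xb$ exists almost surely, $\Xt^\epsilon$ exists with probability tending to one, and for every $\beta<\frac12$,
\begin{equation}\label{eq:upper}
\epsilon^{-\beta}\|\Xt^\epsilon-\Xb\|_{-\alpha}+\epsilon^{-\beta/2}\|\Xt^\epsilon-\Xb\|_\infty\longrightarrow0\quad\text{in probability}.
\end{equation}
If $s=0$ and $\Upsilon_3(0)>0$, there exists $c>0$ such that
\begin{equation}\label{eq:lower}
\liminf_{\epsilon\to0}\ \PP\Bigl(\|\Xt^\epsilon-\Xb\|_\infty\ge c\,\epsilon^{\frac14},\ \ \|\Xt^\epsilon-\Xb\|_{-\alpha}\ge c\,\epsilon^{\frac14+\frac\alpha2}\Bigr)>0.
\end{equation}
\end{theo}

Since $\alpha$ may be arbitrarily close to $\frac12$, neither exponent in~\eqref{eq:upper} can be improved for the $\Phi^4_3$ model. In that case $m_\epsilon\sim\frac{3}{64\pi^2}{\rm Var}\bigl(a_3(Y(0))\bigr)\log\frac1\epsilon$.

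\section{Auxiliary deterministic results}\label{sec:det}

This section reduces the comparison of two solutions to the comparison of finitely many explicit expressions at each scale. The construction is a version of those of~\cite{Kupiainen,Duch}. From now on, $\kappa\in(0,\min(\gamma,\frac1{100})]$ is fixed, and may be taken arbitrarily small.

A \emph{force} is a decomposition $F=F^1+F^2$, where $F^1[\varphi](z)$ and $F^2[\varphi](z)$ are polynomials in $\varphi(z)$ of degrees at most $3$ and $1$. Their coefficients are bounded measurable functions on $(-\infty,T]\times\T^3$ which vanish for $t\le0$. Let $v^0$ be an extension of $e^{tA}x_0$ to all times, with bounded derivatives of all orders. The equation
\begin{equation}\label{eq:v}
v=v^0+G*\zeta,\qquad\zeta=F[v],
\end{equation}
has a unique continuous solution, which can be continued as long as it is bounded.

Let $\chi:\R^4\to[0,1]$ be smooth, equal to $1$ on $\{\|z\|\le\frac12\}$ and supported in $\{\|z\|\le1\}$. Set $G_\mu(z)=\chi(t/\mu^2,x/\mu)G(z)$ and $\Gamma_\mu=G_\mu-G_{\mu/2}$. Fields and forces are measured in the rescaled norms
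\[
|\varphi|_{\mu,t}=\mu^{1/2}\|\varphi\|_{C_\mu,t},\qquad\|\zeta\|_{\mu,t}=\mu^{5/2}\sup_{\psi\in\mathcal B_{\mu,t}}|\langle\zeta,\psi\rangle|,
\]
and the index $t$ is often omitted. For $\nu\le\mu$,
\begin{equation}\label{eq:norms}
|\varphi|_\nu\le(\nu/\mu)^{1/2}|\varphi|_\mu,\quad\|\zeta\|_\mu\lesssim(\mu/\nu)^{5/2}\|\zeta\|_\nu,\quad|\Gamma_\mu*\zeta|_\mu\lesssim\|\zeta\|_\mu,\quad\|G_\mu*\zeta\|_\mu\lesssim\mu^2\|\zeta\|_\mu.
\end{equation}
The second inequality is obtained with a partition of unity. The last two follow from~\eqref{eq:G}, since the kernels vanish for negative times.

The large-scale part of $v$ is
\begin{equation}\label{eq:vmu}
v_\mu=v-G_\mu*\zeta=v^0+(G-G_\mu)*\zeta=v^0+K_\mu*(v-v^0),\qquad K_\mu=(\partial_t-A)(G-G_\mu).
\end{equation}
The function $K_\mu$ is smooth at scale $\mu$ and supported in $\{t\ge0,\|z\|\le\mu\}$. Hence $|v_\mu|_\mu\lesssim\mu^{1/2}(1+\sup|v|)$.

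Let $\mathbf F_\mu[\varphi]=\sum_{n\ge1}\lambda^nF^n_\mu[\varphi]$ be the unique formal power series solving $\mathbf F=(\lambda F^1+\lambda^2F^2)[\varphi+G_\mu*\mathbf F]$. With all maps evaluated at $\varphi$, its first coefficients are
\begin{equation}\label{eq:Fn}
\begin{aligned}
F^1_\mu&=F^1,\qquad F^2_\mu=DF^1.(G_\mu*F^1)+F^2,\\
F^3_\mu&=DF^1.(G_\mu*F^2_\mu)+\tfrac12D^2F^1.(G_\mu*F^1,G_\mu*F^1)+DF^2.(G_\mu*F^1).
\end{aligned}
\end{equation}
The map $F_\mu^n$ is polynomial, of degree at most $2n+1$. By uniqueness,
\begin{equation}\label{eq:flow}
\mathbf F_\mu[\varphi]=\mathbf F_{\mu/2}\bigl[\varphi+\Gamma_\mu*\mathbf F_\mu[\varphi]\bigr].
\end{equation}
The effective force and the remainder are
\[
F_\mu=F_\mu^1+F_\mu^2+F_\mu^3,\qquad R_\mu=\zeta-F_\mu[v_\mu].
\]
For a polynomial map $P$, let $[P]_\mu$ be the supremum, over $t\le T$, of the norms from $|\cdot|_{\mu,t}$ to $\|\cdot\|_{\mu,t}$ of the symmetric multilinear maps associated with its homogeneous components. Finally, set
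\[
N_\sigma(F,\tilde F)=\max_{n\le3}\ \sup_{\mu\in\D}\ \mu^{\sigma-n}[F^n_\mu-\tilde F^n_\mu]_\mu,\qquad N_\sigma(F)=N_\sigma(F,0).
\]

\begin{lemma}\label{lem:small}
There exists $c_0>0$ with the following property. Let $g\le c_0$, $\mu_0\in\D$ and $g_\mu=g(\mu/\mu_0)^{1-\kappa}$. Assume that $[F_\mu^n]_\mu\le g_\mu^n$ for $n\le3$ and $\mu\le\mu_0$. If $v$ exists up to a time $t\le T$ and $|v_{\mu_0}|_{\mu_0,t}\le1$, then, up to time $t$ and for all $\mu\le\mu_0$,
\[
|v_\mu|_\mu\le2,\qquad\|R_\mu\|_\mu\lesssim g_\mu^4,\qquad\|\zeta\|_\mu\lesssim g_\mu,\qquad\sup|v-v_\mu|\lesssim\mu^{-1/2}g_\mu.
\]
\end{lemma}

\begin{propo}\label{propo:stab}
Let $\Lambda,S\ge1$. There exist $C,D_0,\mu_0>0$ with the following property. Assume that $N_\kappa(F),N_\kappa(\tilde F)\le\Lambda$, that $N_{1+\kappa}(F,\tilde F)\le D\le D_0$, and that $v$ exists on $[0,T]$ with $\|v\|_\infty\le S$. Then the solution $\tilde v$ associated with $\tilde F$ exists on $[0,T]$, and
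\[
\|v-\tilde v\|_\infty\le CD^{\frac12-\kappa},\qquad\|v-\tilde v\|_{-\frac12-\kappa}\le CD,\qquad\|R_\mu-\tilde R_\mu\|_{\mu,T}\le CD\mu^{3-4\kappa}\quad(\mu\le\mu_0).
\]
\end{propo}

\begin{lemma}\label{lem:global}
Assume that the cubic coefficient of $F^1$ is $\ab_3\one_{t>0}$, with $\ab_3<0$, and that $N_\kappa(F)\le\Lambda$. Then $v$ exists on $[0,T]$, and $\|v\|_\infty$ is bounded by a constant depending only on $\Lambda$, $\ab_3$ and $v^0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Since $v_{\mu/2}=v_\mu+\Gamma_\mu*\zeta$, one has $R_\mu-R_{\mu/2}=\mathcal E_\mu$, where
\begin{equation}\label{eq:E}
\mathcal E_\mu=F_{\mu/2}\bigl[v_\mu+\Gamma_\mu*(F_\mu[v_\mu]+R_\mu)\bigr]-F_\mu[v_\mu].
\end{equation}
As $v$ and the coefficients are bounded, $R_\nu\to0$ uniformly when $\nu\to0$. Therefore $R_\mu=\sum_{\nu\le\mu}\mathcal E_\nu$.

Expand~\eqref{eq:E} by multilinearity. By~\eqref{eq:flow}, the terms which do not contain $R_\mu$, and whose upper indices add up to at most $3$, cancel. Suppose for the moment that
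\begin{equation}\label{eq:boot}
|v_\mu|_\mu\le2\quad\text{and}\quad\|R_\mu\|_\mu\le1\quad\text{for all }\mu\le\mu_0.
\end{equation}
Then~\eqref{eq:norms} gives $\|\mathcal E_\mu\|_\mu\lesssim g_\mu^4+g_\mu\|R_\mu\|_\mu$. The quantity $r_\mu=\sup_{\nu\le\mu}\nu^{-5/2}\|R_\nu\|_\nu$ is finite, and
\[
r_\mu\lesssim\sum_{\nu\le\mu}\bigl(\nu^{-5/2}g_\nu^4+g_\nu r_\mu\bigr)\lesssim\mu^{-5/2}g_\mu^4+g\,r_\mu.
\]
For small $c_0$ this yields $\|R_\mu\|_\mu\lesssim g_\mu^4$, hence $\|\zeta\|_\mu\lesssim g_\mu$. The identities
\[
v_\mu=v_{\mu_0}+\sum_{\mu<\nu\le\mu_0}\Gamma_\nu*\zeta,\qquad v-v_\mu=\sum_{\nu\le\mu}\Gamma_\nu*\zeta
\]
then give $|v_\mu|_\mu\le1+Cg$ and the bound on $v-v_\mu$.

Thus~\eqref{eq:boot} improves itself strictly. It holds at time $0$. The norms in~\eqref{eq:boot} are continuous in time, and they tend to zero as $\mu\to0$, uniformly in time. So~\eqref{eq:boot} holds up to time $t$.
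\end{proof}

\begin{proof}[Proof of Proposition~\ref{propo:stab}]
We work up to any time $t\le T$ before which $|\tilde v|\le S+1$. Choose $\mu_0$, depending on $\Lambda$ and $S$, so small that Lemma~\ref{lem:small} applies to both solutions with $g_\mu=\Lambda\mu^{1-\kappa}$. Let $d=\sup_{\mu\le\mu_0}\mu|v_\mu-\tilde v_\mu|_\mu$. In the expansion of~\eqref{eq:E}, replace the factors one at a time. Since $[F_\mu^n-\tilde F_\mu^n]_\mu\le D\mu^{-1}g_\mu^n$, one gets
\[
\|\mathcal E_\mu-\tilde{\mathcal E}_\mu\|_\mu\lesssim\mu^{-1}g_\mu^4(D+d)+g_\mu\|R_\mu-\tilde R_\mu\|_\mu.
\]
As $4(1-\kappa)-1>\frac52$, the summation of the previous proof applies. This is why the expansion is carried to third order. It gives
\begin{equation}\label{eq:diff}
\|R_\mu-\tilde R_\mu\|_\mu\lesssim\mu^{-1}g_\mu^4(D+d),\qquad\|\zeta-\tilde\zeta\|_\mu\lesssim\mu^{-1}g_\mu(D+d).
\end{equation}
Let $d_0(t)=|v_{\mu_0}-\tilde v_{\mu_0}|_{\mu_0,t}$. Summing $\Gamma_\nu*(\zeta-\tilde\zeta)$ over $\mu<\nu\le\mu_0$ gives $d\le d_0+Cg_{\mu_0}(D+d)$. After decreasing $\mu_0$, we get $d\le2d_0+D$.

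From now on constants may depend on $\mu_0$ and $T$. The kernel $G-G_{\mu_0}$ is smooth and vanishes for negative times. Hence each derivative of $v_{\mu_0}-\tilde v_{\mu_0}$ at time $t'$ is bounded by $C\|\zeta-\tilde\zeta\|_{\mu_0,t'}$. Integrating in time one more derivative, we obtain $d_0(t)\le C\int_0^t(D+d_0(t'))\,dt'$. By Gronwall's Lemma, $d\le CD$.

Together with~\eqref{eq:diff}, Lemma~\ref{lem:small} and~\eqref{eq:norms}, this proves the bound on the remainders, and
\[
\|\zeta-\tilde\zeta\|_\mu\le C\mu^{-\kappa}\min(\mu,D),\qquad\mu\in\D.
\]
Summing over the scales gives $\sup|v-\tilde v|\le CD^{1/2-\kappa}$ and $\sup|v_\mu-\tilde v_\mu|\le CD\mu^{-1/2-\kappa}$. The bound in $\|\cdot\|_{-1/2-\kappa}$ follows from $v-\tilde v=v_\mu-\tilde v_\mu+G_\mu*(\zeta-\tilde\zeta)$ and~\eqref{eq:norms}. Finally, if $D_0$ is small, $|\tilde v|$ never reaches $S+1$, so one may take $t=T$.
\end{proof}

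\begin{proof}[Proof of Lemma~\ref{lem:global}]
The idea of applying the maximum principle at a scale depending on the size of the solution is taken from~\cite{MoinatWeber}, see also~\cite{DGR}. Let $S$ be the supremum of $|v|$ up to some time at which $v$ exists. We show that large values of $S$ lead to a contradiction.

Let $\mu$ be of order $S^{-5/4}$ or $S^{-3/2}$, and let $B=C\mu^{1/2}S$ be an upper bound for $1+|v_\mu|_\mu$. Since $F^n_\mu$ has degree at most $2n+1$, Lemma~\ref{lem:small} applies to $v/B$, with $\mu_0=\mu$ and $g=\Lambda B^2\mu^{1-\kappa}=o(1)$. In particular $\sup|v-v_\mu|=o(S)$.

The first choice of $\mu$ shows that the oscillation of $v$ on balls of radius of order $S^{-3/2}$ is $o(S)$. With the second choice, which is kept below,
\[
\mu^{-5/2}\|\zeta-\ab_3\one_{t>0}v_\mu^3\|_\mu\lesssim\mu^{-5/2}\bigl(\Lambda B^2\mu^{1-\kappa}+Bg^2\bigr)=o(S^3).
\]
Let $\psi\ge0$ be a mollifier at scale $\mu$ supported in $\{t\ge0,\|z\|\le\mu\}$, and let $w=\psi*(v-v^0)$. Then $w=v+o(S)$, and $w=o(S)$ for $t\le\mu^2$. For $t\ge\mu^2$,
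\[
(\partial_t-A)w=\psi*\zeta=\ab_3w^3+o(S^3).
\]
At a point where $|w|$ is maximal, $|w|=S+o(S)$ and $w\,(\partial_t-A)w\ge0$. This is impossible for large $S$, since $\ab_3<0$.
\end{proof}

\section{Auxiliary estimates for the effective forces}\label{sec:sto}

The process $v=\Xt^\epsilon_\delta-Z_\delta$ solves~\eqref{eq:v} for the force $F_{\epsilon,\delta}$ given by
\begin{align*}
F^1[\varphi]&=\one_{t>0}\sum_{j=0}^3a_j^\epsilon H_j(Z_\delta+\varphi),\\
F^2[\varphi]&=\one_{t>0}\Bigl(\bigl(m_\epsilon-18c'_\delta(a_3^\epsilon)^2\bigr)(Z_\delta+\varphi)+b_\epsilon-6c'_\delta a_3^\epsilon a_2^\epsilon\Bigr).
\end{align*}
The force $\Fb_\delta$ of the averaged equation is the particular case of constant coefficients $\ab_j$, for which $m_\epsilon=b_\epsilon=0$ and one may take $\epsilon=1$. For $\theta\in\R^2$, let $F^\theta_{\epsilon,\delta}$ be obtained by adding $\one_{t>0}(\theta_1(Z_\delta+\varphi)+\theta_0)$ to $F^1$. Equation~\eqref{eq:SPDE} corresponds to $(\theta_1,\theta_0)=-(m_\epsilon,b_\epsilon)$. The aim of this section is to prove the following result.

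\begin{propo}\label{propo:sto}
There exist $\delta_\epsilon>0$ and random variables $\Lambda_\epsilon\ge1$, with $\sup_\epsilon\E\Lambda_\epsilon<\infty$, such that for all $\delta\le\delta_\epsilon$,
\begin{equation}\label{eq:sto}
N_\kappa(\Fb_\delta)+N_\kappa(F_{\epsilon,\delta})\le\Lambda_\epsilon,\qquad N_{1+\kappa}(F_{\epsilon,\delta},\Fb_\delta)\le\Lambda_\epsilon\,\epsilon^{\frac12-\kappa}.
\end{equation}
For $n\le3$, the map $(F^\theta_{\epsilon,\delta})^n_\mu$ is a polynomial in $\theta$ of degree at most $n$, and each of its coefficients $P$ of degree $k$ satisfies
\begin{equation}\label{eq:theta}
[P]_\mu\le\Lambda_\epsilon\,\mu^{n+k-\kappa}.
\end{equation}
Finally, for fixed $\epsilon$ and $\theta$, the sequences $(F^\theta_{\epsilon,\delta})_{\delta\in\D}$ and $(\Fb_\delta)_{\delta\in\D}$ are almost surely Cauchy for $N_\kappa$.
\end{propo}

Fix $n\le3$ and $\mu\in\D$. Let $\psi$ be bounded by $\mu^{-5}$ and supported in a ball of radius $2\mu$. Let $\varphi_1,\ldots,\varphi_m$ satisfy $|\varphi_i|\le\mu^{-1/2}$ and $|\nabla_h\varphi_i|\le\mu^{-3/2}\|h\|$. These functions are deterministic. With $P$ the $m$-linear component of $(F_{\epsilon,\delta})^n_\mu$, set
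\[
\cT_{\epsilon,\delta}=\mu^{5/2}\langle P(\varphi_1,\ldots,\varphi_m),\psi\rangle,
\]
and define $\overline\cT_\delta$ likewise from $\Fb_\delta$. We write $a\preceq b$ if, for every $\eta>0$, $a\le C_\eta(\delta\mu)^{-\eta}b$. The norm of $L^p(\Omega)$ is denoted by $\|\cdot\|_p$.

\begin{lemma}\label{lem:key}
For all $p<\infty$, uniformly in $\delta\le\epsilon$, in $\mu$, and in the functions $\psi,\varphi_i$,
\begin{align}
\|\cT_{\epsilon,\delta}\|_p&\preceq\mu^n,\label{eq:key1}\\
\|\cT_{\epsilon,\delta}-\cT_{\epsilon,\delta/2}\|_p&\preceq\mu^n(\sqrt\delta/\mu)^\gamma,\label{eq:key2}\\
\|\cT_{\epsilon,\delta}-\overline\cT_\delta\|_p&\preceq\mu^n\bigl(\sqrt\epsilon/\mu+\delta^{\gamma/2}\bigr).\label{eq:key3}
\end{align}
If $\theta$ is included in both forces, the same bounds hold for the coefficients of degree $k$ in $\theta$, with an additional factor $\mu^k$.
\end{lemma}

\subsection{Diagrams}

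Expanding~\eqref{eq:Fn} writes $\cT_{\epsilon,\delta}$ as a finite sum of integrals indexed by rooted trees with at most three vertices. The root is integrated against $\psi$. Each vertex carries a coefficient and has at most three \emph{legs}. A leg carries either a function $\varphi_i$, or a factor $Z_\delta$, or an \emph{edge} $G_\mu$ leading to a child. The factors $Z_\delta$ at one vertex are Wick ordered. A vertex coming from $F^2$ or from $\theta$ has at most one leg.

By Wick's formula, the product of all the factors $Z_\delta$ is a sum over partial pairings of legs at distinct vertices. Each pair gives a \emph{line} $\Cv_\delta$, and the unpaired legs form a single Wick product. We call \emph{term} the contribution of one tree with one partial pairing. A \emph{sunset} is a parent and a child joined by two lines. A term has at most one sunset, since in a tree with three vertices the two edges share a vertex, which has only three legs.

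Conditionally on $Y$, a term $\cT$ belongs to a Wiener chaos of order at most $7$. By hypercontractivity~\cite[Theorem~5.10]{Janson}, for every integer $q\ge1$,
\begin{equation}\label{eq:hyper}
\E[\cT^{2q}]\le C_q\,\E\bigl[\E[\cT^2|Y]^q\bigr].
\end{equation}
The conditional moment $\E[\cT^2|Y]$ is a finite sum over \emph{diagrams}. A diagram consists of two copies of the term, with the unpaired legs of one copy joined by lines to those of the other.

Rescale space by $\mu$ and time by $\mu^2$. In each copy, an edge together with the integration over the child yields $\mu^2$, and any other leg yields $\mu^{-1/2}$. Taking the prefactor $\mu^{5/2}$ into account, a vertex with $j$ legs thus yields $\mu^{(5-j)/2}$. This is at most $\mu$, and at most $\mu^2$ for a vertex coming from $F^2$ or from $\theta$. The latter remark accounts for the factor $\mu^k$ in Lemma~\ref{lem:key}, and $\theta$ is omitted from now on. By~\eqref{eq:G} and~\eqref{eq:C}, a diagram therefore has the form
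\begin{equation}\label{eq:diagram}
\mu^{2n}\int\mathcal W\,P'P''\prod_idz_i,\qquad|\mathcal W|\lesssim\prod_{\text{edges }ij}\|z_i-z_j\|^{-3}\prod_{\text{lines }ij}\|z_i-z_j\|_\delta^{-1}.
\end{equation}
Here $\mathcal W$ is deterministic, and vanishes unless all the $z_i$ lie in a fixed ball of radius $4$. The factors $P'$ and $P''$ are the products of the coefficients of the two copies. Since $\delta\le\epsilon$, their moments are $\preceq1$.

Consider more generally $N\le6$ points of $\R^4$, at mutual distances at most $10$, one of which is fixed. Endow these configurations with the measure
\[
\mathfrak m=\prod_{i<j}\|z_i-z_j\|^{-\alpha_{ij}}\|z_i-z_j\|_\delta^{-\beta_{ij}}\,dz,
\]
where $\beta_{ij}\ge0$, $0\le\alpha_{ij}\le4$, and the pairs with $\alpha_{ij}>0$ form a forest. For a set $I$ of at least two vertices, define
\[
\deg(I)=5(|I|-1)-\sum_{i<j,\ i,j\in I}(\alpha_{ij}+\beta_{ij}).
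\]

\begin{lemma}\label{lem:power}
Let $k\in\{0,1,2\}$, and let $e_1,\ldots,e_k$ be pairs of vertices, not necessarily distinct. Assume that $\deg(I)\ge\#\{l:e_l\subset I\}$ for every $I$. Let $\tau\ge\delta^2$, and consider the configurations in which the time difference along each $e_l$ lies in a prescribed interval of length $\tau$. Their $\mathfrak m$-measure is $\preceq\tau^{k/2}$, uniformly with respect to the intervals.
\end{lemma}

\begin{lemma}\label{lem:degree}
For the bound in~\eqref{eq:diagram}, one has $\deg(I)=0$ if $I$ is a sunset, and $\deg(I)\ge1$ otherwise. If $I$ meets both copies, then $\deg(I)\ge2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:power}]
Split the configurations into sectors $\{\ell_{ij}/2<\|z_i-z_j\|\le\ell_{ij}\}$, with dyadic $\ell_{ij}$. For a nonempty sector, choose a spanning tree which is minimal for these lengths, and let $\ell_1\le\ldots\le\ell_{N-1}$ be the lengths of its bonds. By minimality and the triangle inequality, each $\ell_{ij}$ is comparable to the largest length along the path from $i$ to $j$.

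Take the increments along the bonds as variables. The sector has volume $\lesssim\prod_a\ell_a^5$. A constraint on $t_i-t_j$ confines the time increment of the longest bond of the path to an interval of length $\tau$, once the other variables are fixed. It thus multiplies the bound on the volume by a constant times $\min(1,\tau/\ell_{ij}^2)$. Using the best of the $k$ constraints, this factor is
\[
\lesssim\tau^{k/2}\prod_{l\le k}(\ell_{e_l}+\delta)^{-1}.
\]
Each constraint therefore amounts to adding $1$ to $\beta_{e_l}$, and it suffices to sum over the sectors when all degrees are nonnegative.

Replace each $\beta_{ij}$ by $(1-\eta)\beta_{ij}$, at the cost of a factor $\delta^{-C\eta}$, and then drop $\delta$. All degrees are now positive: either $I$ contains a pair with $\beta_{ij}>0$, or $\deg(I)\ge|I|-1$. Let $d_a>0$ be the sum of the degrees of the nontrivial components formed by the first $a$ bonds, and set $d_0=0$, $\ell_N=16$. The contribution of the sector is
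\[
\lesssim\prod_{a<N}\ell_a^{d_a-d_{a-1}}\lesssim\prod_{a<N}(\ell_a/\ell_{a+1})^{d_a}.
\]
This is summable over the dyadic $\ell_1\le\ldots\le\ell_N$, and each such sequence arises from a bounded number of sectors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
Suppose that $I$ has $V$ vertices, contains $c$ lines, and is split into $r$ components by the edges which it contains. There are $V-r$ such edges. An edge uses one leg and a line uses two, so
\begin{equation}\label{eq:count}
V-r+2c\le3V,\qquad\deg(I)=5(V-1)-3(V-r)-c\ge V-5+\tfrac52r.
\end{equation}
If $r\ge2$, in particular if $I$ meets both copies, then $\deg(I)\ge V\ge2$. If $r=1$ and $V=3$, then $\deg(I)\ge1$, because degrees are integers. If $r=1$ and $V=2$, then $\deg(I)=2-c$, where $c\le2$ and $c=2$ only for a sunset.
\end{proof}

\subsection{Renormalization of the sunsets}

The double pairings in the products $3H_2(z)H_3(z')$, $3H_2(z)\,3H_2(z')$ and $3H_2(z)H_2(z')$ are respectively $18\Cv_\delta^2H_1(z')$, $18\Cv_\delta^2$ and $6\Cv_\delta^2$. In view of~\eqref{eq:Fn}, the terms with a sunset can thus be added to the terms with a vertex $F^2$. The result is that the vertex $F^2$ with one leg $\Psi$ is replaced by
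\begin{equation}\label{eq:V}
\cV_\delta\Psi(z)=\one_{t>0}\Bigl(18\int(G_\mu\Cv_\delta^2)(z-z')\,a_3^\epsilon(z)a_3^\epsilon(z')\one_{t'>0}\Psi(z')\,dz'+\bigl(m_\epsilon-18c'_\delta a_3^\epsilon(z)^2\bigr)\Psi(z)\Bigr).
\end{equation}
Here $\Psi$ stands for a function $\varphi_i$, an edge, a line or an unpaired factor $Z_\delta$. The vertex with no leg is replaced by the same expression, with $\Psi=1$, with $6$ and $b_\epsilon$ instead of $18$ and $m_\epsilon$, and with $a_2^\epsilon$ instead of the second factor $a_3^\epsilon$. It is treated identically, and only~\eqref{eq:V} is discussed.

\begin{lemma}\label{lem:sunset}
Let $\ell\ge\delta$, and let $\cK$ be a deterministic kernel supported in $\{t\ge0,\|z\|\le\mu\}$, such that
\[
|\cK(z)|\lesssim\|z\|^{-3}\|z\|_\delta^{-2}\min\bigl(1,\ell/\|z\|\bigr).
\]
Let $b$ be $1$ or $(a_3^\epsilon)^2$. Any term in which $\cV_\delta\Psi(z)$ is replaced by
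\[
\one_{t>0}\,b(z)\int\cK(z-z')\bigl(\one_{t'>0}\Psi(z')-\Psi(z)\bigr)dz'
\]
has $L^p(\Omega)$ norm $\preceq\mu^n\ell/\mu$.
\end{lemma}

\begin{proof}
Write the difference as $\one_{t'>0}(\Psi(z')-\Psi(z))-\one_{t'\le0}\Psi(z)$, and use~\eqref{eq:hyper} and Minkowski's inequality for each part.

The second part is a vertex with one leg, whose coefficient is $b(z)$ times a deterministic function $\preceq\min(1,\ell/\sqrt t)$. In a diagram, bound the product of the two such functions by the sum of their squares, and integrate last over the vertex concerned. The mean of $\min(1,\ell^2/|t|)$ over an interval of length $\mu^2$ is $\preceq(\ell/\mu)^2$. Lemmas~\ref{lem:power} and~\ref{lem:degree} give the result.

For the first part, let $h=z'-z$. Use the Lipschitz bound on $\varphi_i$, or~\eqref{eq:Cincr}, or the bound $|\nabla_hG_\mu(w)|\lesssim\|h\|(\|w\|^{-4}+\|w+h\|^{-4})$, which follows from~\eqref{eq:G}. The double increment in~\eqref{eq:Cincr} is needed when a line joins the legs $\Psi$ of the two copies. Since $\|h\|\min(1,\ell/\|h\|)\le\ell$, after rescaling each copy gains a factor $\ell/\mu$. In exchange, the exponent of the edge or line carried by $\Psi$ increases by one, and this edge or line may be attached to $z$ or to $z'$.

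For $L=\|\cdot\|^{-4}$, or $L=\|\cdot\|_\delta^{-\beta}$ with $0\le\beta\le3$, one has on bounded sets
\[
\int\|z-z'\|^{-3}\|z-z'\|_\delta^{-2}L(z'-w)\,dz'\preceq L(z-w),
\]
as is seen by splitting according to whether $\|z'-w\|\ge\frac12\|z-w\|$. So $z'$ can be integrated out in both copies, and $z$ becomes a vertex with one leg. Count the additional unit of exponent as a line, and charge it to the two missing legs of $z$. Then~\eqref{eq:count} still holds, so the degrees are integers not smaller than $-\frac12$. Lemma~\ref{lem:power} with $k=0$ applies.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

The bound~\eqref{eq:key1} holds for each term separately, by~\eqref{eq:hyper}, \eqref{eq:diagram}, Minkowski's inequality, and Lemmas~\ref{lem:power} and~\ref{lem:degree}.

\begin{proof}[Proof of~\eqref{eq:key2}]
By~\eqref{eq:key1}, we may assume that $\sqrt\delta\le\mu$. After the regrouping~\eqref{eq:V}, change $\delta$ into $\delta/2$ in one unpaired leg, one line, or the vertex $\cV$, at a time.

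If an unpaired leg is changed, then by~\eqref{eq:C} a line between the two copies gains a factor $\delta/\mu$ and one unit of exponent. If a line is changed, this happens to one line in each copy, and these lines are not in a sunset. In both cases the degrees remain nonnegative, by Lemma~\ref{lem:degree}. These contributions are $\preceq\mu^n(\delta/\mu)^{1/2}$.

We change $\cV$ first, so that all other lines are still equal to $\Cv_\delta$. The kernel $\cK=G_\mu(\Cv_\delta^2-\Cv_{\delta/2}^2)$ satisfies the assumption of Lemma~\ref{lem:sunset} with $\ell=\delta$. For $t>0$,
\begin{align*}
\tfrac1{18}(\cV_\delta-\cV_{\delta/2})\Psi(z)&=\int\cK(z-z')\,a_3^\epsilon(z)\bigl(a_3^\epsilon(z')-a_3^\epsilon(z)\bigr)\one_{t'>0}\Psi(z')\,dz'\\
&\quad+a_3^\epsilon(z)^2\int\cK(z-z')\bigl(\one_{t'>0}\Psi(z')-\Psi(z)\bigr)dz'\\
&\quad+a_3^\epsilon(z)^2\Bigl(k_\delta-k_{\delta/2}-\int(G-G_\mu)(\Cv_\delta^2-\Cv_{\delta/2}^2)\Bigr)\Psi(z).
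\end{align*}
By~\eqref{eq:holder}, the first expression is a sunset with an additional factor
\[
\min\bigl(1,\delta/\|z-z'\|\bigr)\bigl(\|z-z'\|/\sqrt\epsilon\bigr)^\gamma\le(\delta/\sqrt\epsilon)^\gamma\le\delta^{\gamma/2}.
\]
The second is covered by Lemma~\ref{lem:sunset}. In the third, the constant is $O(\delta^\gamma+\delta/\mu)$, by~\eqref{eq:k} and~\eqref{eq:C}. This proves~\eqref{eq:key2}.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:key3}]
\emph{Step 1: the mean of the renormalized vertex.} Let $\E\cV_\delta$ be~\eqref{eq:V} with the products of coefficients replaced by their expectations, and let $\overline\cV_\delta$ be the vertex of the averaged equation. Set $\cK=G_\mu\Cv_\delta^2\Upsilon_3^\epsilon$. By~\eqref{eq:mixing}, $|\Upsilon_3^\epsilon(z)|\lesssim\min(1,\sqrt{\epsilon/|t|})$. Combined with~\eqref{eq:G}, this shows that $\cK$ satisfies the assumption of Lemma~\ref{lem:sunset} with $\ell=\sqrt\epsilon$. By the definition of $m_\epsilon$, for $t>0$,
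\begin{align*}
\tfrac1{18}(\E\cV_\delta-\overline\cV_\delta)\Psi(z)&=\int\cK(z-z')\bigl(\one_{t'>0}\Psi(z')-\Psi(z)\bigr)dz'\\
&\quad+\Bigl(I_3^\epsilon-I^\epsilon_{3,\delta}-\int(G-G_\mu)\Cv_\delta^2\Upsilon_3^\epsilon\Bigr)\Psi(z).
\end{align*}
The last constant is $O(\delta^{\gamma/2}+\sqrt\epsilon/\mu)$, by Proposition~\ref{propo:I} and the same kernel bound. So the terms containing $\E\cV_\delta-\overline\cV_\delta$ satisfy~\eqref{eq:key3}.

\emph{Step 2: centred factors.} Write $\cV_\delta=(\cV_\delta-\E\cV_\delta)+(\E\cV_\delta-\overline\cV_\delta)+\overline\cV_\delta$, and replace the coefficients of the other vertices by their means one at a time. Apart from the terms of Step~1, $\cT_{\epsilon,\delta}-\overline\cT_\delta$ is then a sum of terms whose product of coefficients contains a centred factor. This factor is of one of two kinds:
\begin{itemize}
\item it depends on a single vertex, which does not belong to a sunset;
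\item it equals $a_3^\epsilon(z)a_j^\epsilon(z')-\E[a_3^\epsilon(z)a_j^\epsilon(z')]$, where $\{z,z'\}$ is a sunset.
\end{itemize}
We call \emph{marked} the one or two vertices on which it depends.

Fix such a term $\cT$, an integer $q$ and $\eta>0$. In rescaled time, set $\tau=\epsilon\delta^{-\eta}\mu^{-2}$. By~\eqref{eq:hyper}, we have to estimate the expectation of a product of $q$ integrals~\eqref{eq:diagram}. It involves $2q$ copies of $\cT$.

Suppose that the marked vertices of one copy are at time distance more than $\tau$ from all the remaining vertices. List all vertices chronologically, and cut the list at each passage between these two groups. By~\eqref{eq:mixing}, the expectation of a product of coefficients factorizes over the resulting blocks, up to an error smaller than any power of $\delta$. The same is true for the product over either group alone. The centred factor may thus be replaced by its mean, which is zero. Since $\delta\le\epsilon$ and the integrals of $|\mathcal W|$ are $\preceq1$, such configurations are negligible.

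In the other configurations, each copy has a \emph{link}: one of its marked vertices is within time $\tau$ of a vertex which is not a marked vertex of that copy. A link is never a sunset. There are finitely many choices for the $2q$ links, and we fix one. The expectation of the coefficients is bounded by H\"older's inequality. It remains to integrate the product of the $q$ kernels $|\mathcal W|$ under these constraints.

\emph{Step 3: the cost of the links.} A link is called internal if it stays within one diagram, and external otherwise. Order the $q$ diagrams. Reversing the order if necessary, at least half of the external links point to an earlier diagram. Call them backward links, and discard the other external links.

Integrate over the diagrams from the last to the first. For the diagram being integrated, a backward link confines the time of a vertex to a given interval of length $2\tau$. We claim that if its two copies have $u$ internal and $w$ backward links, its integral is $\preceq\tau^{u/2+w}$.

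Let $w=0$. If a link joins the two copies, apply Lemma~\ref{lem:power} with this pair taken twice. This is allowed by Lemma~\ref{lem:degree}, and gives $\tau$. If each link stays within its copy, apply Lemma~\ref{lem:power} with these $u$ pairs. A set containing one of them is not a sunset, and a set containing two meets both copies. So the assumption holds, and we get $\tau^{u/2}$.

Let $w=1$. Use the previous bounds with the confined vertex fixed. Integrating over this vertex gives one more factor $\tau$.

Let $w=2$. The two confined vertices lie in different copies, and their time difference is confined to an interval of length $4\tau$. Lemma~\ref{lem:power} with this pair taken twice gives $\tau$, and integrating over one of the two vertices gives another factor $\tau$.

This proves the claim. Over all diagrams, the exponents $u/2+w$ add up to at least half the number of links, that is, to at least $q$. Each exponent is at most $2$, and we may assume $\tau\le1$, since otherwise the bound~\eqref{eq:key1} for a single term suffices. Hence $\|\cT\|_{2q}\preceq\mu^n\sqrt\tau$. As $\eta$ is arbitrary, $\|\cT\|_{2q}\preceq\mu^n\sqrt\epsilon/\mu$.
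\end{proof}

\subsection{Proof of Proposition~\ref{propo:sto}}

We first pass from fixed functions to the norms $[\cdot]_\mu$. The value of $\langle P(\varphi_1,\ldots,\varphi_m),\psi\rangle$, for $\psi\in\mathcal B_{\mu,t}$, depends only on the $\varphi_i$ at times at most $t$ and within distance $2\mu$ of the support of $\psi$. So the $\varphi_i$ can be extended beyond time $t$ and cut off, with comparable norms, and only $O(\mu^{-5})$ locations have to be considered.

At each location, expand $\psi$ and the $\varphi_i$ in local Fourier series in the rescaled variables, multiplied by fixed cutoffs. The coefficients are $O((1+|k|)^{-6})$, with $k\in\mathbb Z^4$. Each mode satisfies the assumptions of Lemma~\ref{lem:key} up to a factor $O(1+|k|)$, so the series can be summed in $L^p(\Omega)$. The maximum over the locations costs $\mu^{-5/p}$, where $p$ is arbitrary. Thus~\eqref{eq:key1}--\eqref{eq:key3} hold for the norms $[\cdot]_\mu$.

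By~\eqref{eq:key1} and~\eqref{eq:key2}, the difference between $\delta$ and $\delta/2$ is $\preceq\mu^n(\sqrt\delta/\mu)^{\kappa/2}$. Summing over $\mu$,
\begin{equation}\label{eq:cauchy}
\E N_\kappa(F_{\epsilon,\delta},F_{\epsilon,\delta/2})\lesssim\delta^{\kappa/5},\qquad\delta\le\epsilon.
\end{equation}
This proves the Cauchy property. Applied to constant coefficients, together with~\eqref{eq:key1} for $\delta=\frac18$, it also gives $\E\sup_\delta N_\kappa(\Fb_\delta)<\infty$.

Let $\delta_\epsilon$ be the largest element of $\D$ not exceeding $\epsilon^{5/\kappa}$. For $\delta=\delta_\epsilon$, the symbol $\preceq$ only hides an arbitrarily small negative power of $\epsilon\mu$, and $\delta^{\gamma/2}\le\epsilon$. By~\eqref{eq:key1} and~\eqref{eq:key3}, the difference between the corrected and the averaged forces is $\preceq\mu^n\min(1,\sqrt\epsilon/\mu)$. Bounding the minimum by $(\sqrt\epsilon/\mu)^{\kappa/2}$, and then by $\sqrt\epsilon/\mu$, gives
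\[
\E N_\kappa(F_{\epsilon,\delta_\epsilon},\Fb_{\delta_\epsilon})\lesssim1,\qquad\E N_{1+\kappa}(F_{\epsilon,\delta_\epsilon},\Fb_{\delta_\epsilon})\lesssim\epsilon^{\frac12-\kappa}.
\]
The sum of~\eqref{eq:cauchy} over $\delta\le\delta_\epsilon$ is $O(\epsilon)$, and $N_{1+\kappa}\le N_\kappa$. This proves~\eqref{eq:sto}. The same argument, applied to each coefficient in $\theta$, proves~\eqref{eq:theta} and the Cauchy property for all $\theta$.\qed

\section{Proof of Theorem~\ref{th:corrected}}\label{sec:proof_corrected}

We record a consequence of the Cauchy property in Proposition~\ref{propo:sto} and of Proposition~\ref{propo:stab}. For each of the three equations, almost surely, if the solutions of~\eqref{eq:v} are bounded on $[0,T]$ uniformly in small $\delta$, then they converge uniformly. By Lemma~\ref{lem:global}, $\Xb$ thus exists almost surely.

Since $\E\Lambda_\epsilon$ is bounded, it is enough to work on the event $\{\Lambda_\epsilon\le K\}$, for an arbitrary fixed $K$. In this section and in the next one, constants may depend on $K$. Solutions and forces of the averaged equation are denoted with a bar.

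\subsection{Upper bounds}

Let $\delta\le\delta_\epsilon$. By Lemma~\ref{lem:global}, $\|\overline v\|_\infty\le S$, where $S$ depends on $K$ but not on $\epsilon$ or $\delta$. For small $\epsilon$, Proposition~\ref{propo:stab} applies to $\Fb_\delta$ and $F_{\epsilon,\delta}$, with $D=K\epsilon^{1/2-\kappa}$. Hence $\Xt^\epsilon_\delta-Z_\delta$ is bounded uniformly in $\delta$, so that $\Xt^\epsilon$ exists. Letting $\delta\to0$,
\[
\|\Xt^\epsilon-\Xb\|_{-\frac12-\kappa}\le C\epsilon^{\frac12-\kappa},\qquad\|\Xt^\epsilon-\Xb\|_\infty\le C\epsilon^{(\frac12-\kappa)^2}.
\]
As $\kappa$ is arbitrarily small, this proves~\eqref{eq:upper}.

\subsection{Lower bounds}

For small $\mu$, let $\psi_\mu\in\mathcal B_{\mu,T}$ be the rescaling of a fixed nonnegative, nonzero, smooth function, centred at $(T/2,0)$. With $U=v-\overline v$, one has $\zeta-\overline\zeta=(\partial_t-A)U$, so
\begin{equation}\label{eq:dual}
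|\langle\zeta-\overline\zeta,\psi_\mu\rangle|\lesssim\mu^{-2}\min\bigl(\|U\|_\infty,\ \mu^{-\alpha}\|U\|_{-\alpha}\bigr).
\end{equation}
On the other hand,
\begin{equation}\label{eq:expand}
\zeta-\overline\zeta=F_\mu[v_\mu]-\Fb_\mu[\overline v_\mu]+R_\mu-\overline R_\mu.
\end{equation}

Let $s=0$ and $\Upsilon_3(0)>0$. Take $\mu\in\D$ between $c_1\sqrt\epsilon$ and $2c_1\sqrt\epsilon$, where $c_1$ is so small that $\Upsilon_3^\epsilon\ge\frac12\Upsilon_3(0)$ on $\{\|z\|\le2\mu\}$. Since $v$ and $\overline v$ are bounded, $|v_\mu|_\mu+|\overline v_\mu|_\mu\le C\mu^{1/2}$. By~\eqref{eq:expand}, \eqref{eq:sto} and Proposition~\ref{propo:stab},
\[
\langle\zeta-\overline\zeta,\psi_\mu\rangle=\sum_{j=0}^3J_j+O(\mu^{-1-\kappa}),\qquad J_j=\langle(a_j^\epsilon-\ab_j)H_j(Z_\delta),\psi_\mu\rangle.
\]
As $\delta\to0$, each $J_j$ converges in $L^4(\Omega)$, because $\|z\|^{-3}$ is locally integrable. By hypercontractivity, the limit satisfies $\|J_j\|_4\lesssim\mu^{-j/2}$. Since $\Cv(z)\gtrsim\|z\|^{-1}$ near the origin,
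\[
\E J_3^2=6\iint\psi_\mu(z)\psi_\mu(z')\,(\Upsilon_3^\epsilon\Cv^3)(z-z')\,dz\,dz'\gtrsim\mu^{-3}.
\]
By the Paley--Zygmund inequality, $|J_3|\ge c\mu^{-3/2}$ with a probability bounded from below, independently of $\epsilon$ and $K$. The other terms are $o(\mu^{-3/2})$ in probability. Choosing $K$ large and using~\eqref{eq:dual} gives~\eqref{eq:lower}.\qed

\section{Proof of Theorem~\ref{th:coloured}}\label{sec:proof_coloured}

The force is now $F=F^\theta_{\epsilon,\delta}$, with $(\theta_1,\theta_0)=-(m_\epsilon,b_\epsilon)$. By Proposition~\ref{propo:I}, $|\theta|\lesssim\epsilon^{\min(1/2,2s)}$. On $\{\Lambda_\epsilon\le K\}$, the bounds~\eqref{eq:sto} and~\eqref{eq:theta} give
\[
N_\kappa(F)\le C,\qquad N_{1+\kappa}(F,\Fb_\delta)\le C\bigl(\epsilon^{\frac12-\kappa}+\epsilon^{2s}\bigr).
\]
Existence and the upper bounds follow as in Section~\ref{sec:proof_corrected}. If $s<\frac14$, we choose $\kappa<\frac12-2s$, so that Proposition~\ref{propo:stab} applies with $D=C\epsilon^{2s}$.

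It remains to prove the lower bound, for $s<\frac14$ and $\Upsilon_3(0)>0$. This time $\mu\le\mu_0$ is small but independent of $\epsilon$. We pair~\eqref{eq:expand} with $\psi_\mu$, and denote by $C_\mu$ the constants which depend on $\mu$.

By~\eqref{eq:vmu}, replacing $F_\mu[v_\mu]$ by $F_\mu[\overline v_\mu]$ costs at most $C_\mu\|U\|_{-\alpha}$. The remainders contribute at most $C\epsilon^{2s}\mu^{1/2-4\kappa}$. In $(F_\mu-\Fb_\mu)[\overline v_\mu]$, the part of degree zero in $\theta$ contributes at most $C_\mu\epsilon^{1/2-\kappa}$. By~\eqref{eq:theta}, the parts of positive degree with $n\ge2$ contribute at most $C\epsilon^{2s}\mu^{1/2-\kappa}$. What is left is
\[
-\langle m_\epsilon(Z_\delta+\overline v_\mu)+b_\epsilon,\psi_\mu\rangle,
\]
where $\overline v_\mu$ is bounded uniformly in $\mu$. Using~\eqref{eq:dual} and letting $\delta\to0$, we obtain
\[
|m_\epsilon|\,|\langle Z,\psi_\mu\rangle|\le C\epsilon^{2s}+C_\mu\epsilon^{\frac12-\kappa}+C_\mu\|X^\epsilon-\Xb\|_{-\alpha},
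\]
with $C$ independent of $\mu$.

By Proposition~\ref{propo:I}, $|m_\epsilon|\ge c\,\epsilon^{2s}$ for small $\epsilon$. The Gaussian variable $\langle Z,\psi_\mu\rangle$ has a variance of order $\mu^{2s-1}$, which tends to infinity as $\mu\to0$. We may thus fix $\mu$ so that $c|\langle Z,\psi_\mu\rangle|\ge C+2$ with probability as close to one as we wish. On this event, $\|X^\epsilon-\Xb\|_{-\alpha}\ge\epsilon^{2s}/C_\mu$ for all small $\epsilon$.\qed

\section{Proof of Theorem~\ref{th:white}}\label{sec:proof_white}

Let $M=m_\epsilon$ and $x_\epsilon=-b_\epsilon/m_\epsilon$. By Proposition~\ref{propo:I}, $M\to+\infty$ and $x_\epsilon\to x_\star$. Equation~\eqref{eq:SPDE} is the corrected equation with the additional drift $-M(X-x_\epsilon)$. We show that this damping dominates the nonlinearity. A related effect of a large mass is studied in~\cite{HRW}.

We work on the event where $\Lambda_\epsilon\le K$ and where the spatial H\"older norms of order $-\frac{11}{20}$ of the $Z_\delta(t)$, $t\in[0,T]$, are bounded by $K$. Its probability tends to one as $K\to\infty$, uniformly in $\epsilon$, and constants may depend on $K$. Let $\delta\le\delta_\epsilon$, let $v=X^\epsilon_\delta-Z_\delta$, and choose $\mu\in\D$ of order $M^{-3/5}$.

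\emph{Step 1: the nonlinear part of the force.} By~\eqref{eq:theta}, for $\nu\le\mu$,
\[
[F^n_\nu]_\nu\le C\nu^{n-\kappa}(1+M\nu)^n\le\bigl(g(\nu/\mu)^{1-\kappa}\bigr)^n,\qquad g=C'M\mu^{2-\kappa}=o(1).
\]
So Lemma~\ref{lem:small} applies, with $\mu_0=\mu$, as long as
\begin{equation}\label{eq:boot2}
|v_\mu|_{\mu,t}\le1.
\end{equation}
This condition holds at $t=0$ if $\epsilon$ is small.

Set $u=\one_{t>0}(Z_\delta+v_\mu-x_\epsilon)$, and let $L$ be the convolution with $MG_\mu$. By~\eqref{eq:theta} with $n=k=1$, and by~\eqref{eq:norms}, one has $M\|u\|_\mu\le Cg$, and the norm of $L$ for $\|\cdot\|_\mu$ is at most $Cg$. The part of $F_\mu^n[v_\mu]$ of degree $n$ in $\theta$ is $-M(-L)^{n-1}u$. The other parts have norm at most $C\mu^{n-\kappa}(M\mu)^{n-1}\le C\mu^{1-\kappa}$. Since also $g^4\le C\mu$, we get
\[
\zeta=-M(1-L+L^2)u+e,\qquad\|e\|_\mu\le C\mu^{1-\kappa}.
\]
Now $\one_{t>0}(X_\delta^\epsilon-x_\epsilon)=u+G_\mu*\zeta$. Therefore
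\[
\mathcal N:=\zeta+M\one_{t>0}(X_\delta^\epsilon-x_\epsilon)=(1+L)\zeta+Mu=-ML^3u+(1+L)e
\]
satisfies $\|\mathcal N\|_\mu\le C\mu^{1-\kappa}$.

\emph{Step 2: existence.} For $t>0$, one has $(\partial_t-A+M)v=\mathcal N-M(Z_\delta-x_\epsilon)$. Thus $v=w+G^M*\mathcal N$, where $G^M(z)=e^{-Mt}G(z)$, $w=v^0$ for $t\le0$, and
\[
w(t)=e^{t(A-M)}x_0-M\int_0^te^{(t-t')(A-M)}(Z_\delta(t')-x_\epsilon)\,dt',\qquad t\ge0.
\]
The smoothing property of the heat semigroup gives $\|w\|_\infty\le CM^{11/40}$. The kernel $G^M$ has mass at most $1/M$, so
\begin{equation}\label{eq:Nsmall}
\sup_{\psi\in\mathcal B_{\mu,t}}|\langle G^M*\mathcal N,\psi\rangle|\le CM^{-1}\mu^{-\frac32-\kappa}\le CM^{-\frac1{10}+\kappa}.
\end{equation}
By~\eqref{eq:vmu}, $|v_\mu|_{\mu,t}\le C\mu^{1/2}M^{11/40}\le CM^{-1/40}$, which improves on~\eqref{eq:boot2} for small $\epsilon$. Moreover, under~\eqref{eq:boot2}, Lemma~\ref{lem:small} gives $|v|\le C\mu^{-1/2}$. By continuity, $v$ exists on $[0,T]$ and~\eqref{eq:boot2} holds up to time $T$. The bound on $v$ does not depend on $\delta$, so $X^\epsilon$ exists, as noted at the beginning of Section~\ref{sec:proof_corrected}.

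\emph{Step 3: the limit.} By~\eqref{eq:norms}, the bound~\eqref{eq:Nsmall} also holds, up to a constant, for any fixed test function $\psi$. Letting $\delta\to0$, we get $\langle X^\epsilon-x_\epsilon-\Xi,\psi\rangle=O(M^{-1/10+\kappa})$, where $\Xi=Z+w-x_\epsilon$ solves the linear equation
\[
d\Xi=\bigl((A-M)\Xi-x_\epsilon\bigr)dt+dW^Q,\qquad\Xi(0)=Z(0)+x_0-x_\epsilon.
\]
The mild formulation and the It\^o isometry give $\E\langle\Xi,\psi\rangle^2\le C_\psi/M$. Since $M\to\infty$ and $x_\epsilon\to x_\star$, the proof is complete.\qed

\end{document}
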